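\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}

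\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the boundedness of canonical models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{canonical models, Iitaka volume, boundedness, well-quasi-orders}

\begin{abstract}
Jiao and Birkar proved that if the general Iitaka fibers of klt pairs lie in a bounded family of polarized log Calabi--Yau pairs, then the Iitaka volumes satisfy the DCC and the canonical models of fixed Iitaka volume are bounded. We give a short proof. A degree estimate bounds the graph of the moduli map, and Higman's lemma then shows that the canonical rings are nested along a subsequence, up to deformation. Both statements follow from this nesting.
\end{abstract}
\maketitle

\section{Introduction}

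All varieties are defined over $\C$.

Let $D$ be a $\Q$-Cartier $\Q$-divisor on a normal projective variety $X$, of Iitaka dimension $\kappa\geq0$. Its section ring and its Iitaka volume are
\[
R(X,D)=\bigoplus_{m\geq0}H^0(X,\lfloor mD\rfloor),\qquad
\Ivol(D)=\limsup_{m\to\infty}\frac{\kappa!\,h^0(X,\lfloor mD\rfloor)}{m^{\kappa}}.
\]
We give a new proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{Jia21}}]\label{main}
Let $\mathscr C$ be a bounded class of polarized log Calabi--Yau pairs, $\cI\subset[0,1]\cap\Q$ a DCC set, $n$ a positive integer and $v$ a positive rational number. Consider the projective klt pairs $(X,\Delta)$ of dimension $n$ with coefficients in $\cI$ that admit a divisor $L$ and a contraction $f\colon X\to Z$, birationally equivalent to the Iitaka fibration of $K_X+\Delta$, whose general fiber $(X_g,\Delta_g,L_g)$ belongs to $\mathscr C$. Then
\begin{enumerate}
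\item the numbers $\Ivol(K_X+\Delta)$ form a DCC set, and
\item the varieties $\Proj R(X,K_X+\Delta)$ with $\Ivol(K_X+\Delta)=v$ form a bounded family.
\end{enumerate}
\end{thm}

When $K_X+\Delta$ is big this is due to Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX13,HMX14,HMX18}, and Li \cite{Li20} treated $\epsilon$-lc fibers of Fano type. Both conclusions were conjectured to hold without a hypothesis on the fibers; see \cite[Conjectures 1.2 and 1.3]{Jia21}. The recent preprint \cite{HLS26b} obtains the DCC in that generality, using \cite{Bir21}.

There are three existing approaches to Theorem \ref{main}. They differ in how they control the moduli part of the canonical bundle formula. Jiao \cite{Jia21} uses the weak boundedness of Kov\'acs and Lieblich \cite{KL10}. Birkar \cite{Bir21} proves that arbitrary nef parts descend to bounded models, which gives much more but rests on boundedness results for varieties and fibrations of Fano type. One can now also appeal to b-semiampleness \cite{BFMT25,HLS26a} and reduce to pairs of general type. All three then need the toroidal reduction of \cite{HMX13}, or a version of it with a nef part \cite{Fil18}, to get (1), and a further argument as in \cite[\S7]{HMX18} to get (2).

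We replace the control of the moduli part by a degree estimate, and the last two arguments by a single application of Higman's lemma. The setting is the following.

\begin{defn}\label{class}
Fix a positive integer $d$, a DCC set $\cJ\subset[0,1)\cap\Q$, a normal projective variety $Y$, and a nef $\Q$-Cartier divisor $N\sim_\Q\epsilon H+E$ on $Y$, where $\epsilon\in\Q_{>0}$, $H$ is very ample and $E\geq0$. Let $\cD=\cD(d,\cJ,Y,N,E)$ be the set of triples $(Z,B,\psi)$ such that
\begin{itemize}
\item $(Z,B)$ is a projective log smooth pair of dimension $d$ with coefficients in $\cJ$,
\item $\psi\colon Z\to Y$ is a morphism with $\psi(Z)\not\subset\Supp E$, and
\item $K_Z+B+\psi^*N$ is big.
\end{itemize}
\end{defn}

\begin{thm}\label{dcc}
The numbers $\vol(K_Z+B+\psi^*N)$ with $(Z,B,\psi)\in\cD$ form a DCC set.
\end{thm}

\begin{thm}\label{bdd}
For each $v>0$, the varieties $\Proj R(Z,K_Z+B+\psi^*N)$ with $(Z,B,\psi)\in\cD$ and $\vol(K_Z+B+\psi^*N)=v$ form a bounded family.
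\end{thm}

The proof has two steps. First, since $\psi^*E\geq0$, a bound on the volume bounds the degree of the graph of $\psi$. So $\psi$ is a morphism on a bounded log smooth model (Proposition \ref{model}). Second, on that model the section ring is cut out by finitely many inequalities $\nu_w(s)\geq m(1-b)$, where $\nu_w$ is a monomial valuation with positive integer weights $w$ and $b\in\cJ$. Such an inequality becomes weaker as $(w,b)$ increases. Higman's lemma therefore makes the rings increase along a subsequence (Proposition \ref{nest}). Their volumes cannot decrease, and if the volumes are equal then so are the rings. We have not found these two steps in the literature.

The substantial results that we quote are stated in Section \ref{prelim}. They are \cite{BCHM10}, effective birationality \cite{BZ16}, invariance of log plurigenera, Ambro's theorem that the moduli part is nef and good, and the classical growth estimate for the Hodge metric. We quote no theorem on the DCC of volumes or the boundedness of canonical models, even in general type, although the proof of effective birationality does depend on \cite{HMX14}.

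The rest of the argument adapts earlier work. The passage from effective birationality to a log smooth family, whose fibers are compared by invariance of plurigenera, is the strategy of \cite{HMX13}. Pulling the moduli part back from a Hilbert scheme, and applying Ambro's theorem there, is the approach of \cite{Jia21}. Other sources are credited where they are used.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation and conventions.}
We follow \cite{KM98}. The \emph{strata} of a divisor with snc support are the irreducible components of the intersections of one or more of its components. A pair is \emph{log smooth over $T$} if it is log smooth and the variety and all strata are smooth over $T$.

We write $R\simeq R'$ if two section rings are isomorphic in the degrees divisible by some $m_0$. They then have the same $\Proj$. They also have the same Iitaka volume, since multiplication by a fixed section embeds the nonzero pieces in a given residue class modulo $m_0$ into pieces of degree divisible by $m_0$.

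A \emph{higher model} of a klt pair $(X,\Delta)$ is a log resolution $\rho\colon X'\to X$ with the boundary $\Delta'=\rho_*^{-1}\Delta+(1-\frac1k)\Exc(\rho)$, where $k\geq2$ is so large that $K_{X'}+\Delta'\geq\rho^*(K_X+\Delta)$. The difference is effective and exceptional, so it does not affect sections. We always assume that $\cI$ and $\cJ$ contain $1-\frac1k$ for all $k\geq1$. Then $\cD$ is closed under passing to higher models.

A set of projective varieties of bounded dimension is \emph{bounded} if its members occur as fibers of one projective morphism of schemes of finite type. Equivalently, they carry very ample divisors of bounded degree. Thus a set is bounded if every sequence in it has a bounded subsequence. Reduced pure-dimensional subschemes of bounded degree in a fixed projective variety lie in finitely many components of its Hilbert scheme \cite[\S2]{Gro61}.

Of a bounded class $\mathscr C$ of polarized log Calabi--Yau pairs \cite[\S6.1]{Jia21} we use only the following. There are positive integers $k_0,C$ such that, for each $(F,\Delta_F,L_F)\in\mathscr C$, we have $K_F+\Delta_F\sim_\Q0$, the divisor $k_0L_F$ is very ample, and $F$ and $\Supp\Delta_F$ have degree at most $C$ with respect to it.

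A sequence of irreducible subsets $V_i$ of a variety $S$, for instance points, is \emph{generic} if each proper closed subset of $S$ contains $V_i$ for only finitely many $i$. Any sequence of irreducible subsets of a scheme of finite type has a subsequence that is generic in some subvariety $S$: take a minimal closed set containing $V_i$ for infinitely many $i$. We may then shrink $S$ at the cost of discarding finitely many terms.

\medskip
Here are the results that we quote.

\begin{thm}[{\cite[Theorem 1.2]{BCHM10}}]\label{bchm}
Let $(X,\Theta)$ be a klt pair, projective over a quasi-projective variety $T$, with $K_X+\Theta$ big over $T$. Then $(X,\Theta)$ has a minimal model and a canonical model over $T$.
\end{thm}

It follows that $D=K_X+B+M$ has an ample model over $T$ if $X$ is smooth, $(X,B)$ is klt, $M$ is nef over $T$ and $D$ is big over $T$. Indeed, over $T$ write $D\sim_\Q A+G$ with $A$ ample and $G\geq0$. For small rational $\delta>0$, the class of $(1+\delta)D$ is that of $K_X+(B+\delta G)+(M+\delta A)$, which is the log canonical class of a klt pair.

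\begin{thm}[{\cite[Theorem 1.3]{BZ16}}]\label{bz}
Given positive integers $d,l$ and a DCC set $\cJ\subset[0,1]$, there is a positive integer $m$ with the following property. If $(Z,B)$ is a projective lc pair of dimension $d$ with coefficients in $\cJ$, $lM$ is nef and Cartier, and $K_Z+B+M$ is big, then $|\lfloor m(K_Z+B+M)\rfloor|$ defines a birational map.
\end{thm}

\begin{thm}[{\cite{BP12}, \cite[Theorem 4.2]{HMX18}}]\label{inv}
Let $(\cX,\Theta)$ be a klt pair that is projective and log smooth over a smooth variety $T$. If $m>0$ and $m\Theta$ is integral, then $h^0(\cX_t,m(K_{\cX_t}+\Theta_t))$ does not depend on $t\in T$.
\end{thm}

\begin{lemma}[Higman \cite{Hig52}]\label{higman}
Let $\Omega$ be a partially ordered set in which every sequence has a non-decreasing subsequence. Then every sequence of finite subsets $\cG_i\subset\Omega$ has a subsequence such that, for $i<j$, each element of $\cG_i$ is $\leq$ some element of $\cG_j$.
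\end{lemma}

\begin{thm}[{\cite[\S4]{Sch73}, \cite[Theorem 5.21]{CKS86}}]\label{schmid}
Let $h\colon\cY\to S$ be a smooth projective morphism, and $\bar S$ a smooth compactification of $S$ with snc boundary. Choose coordinates centered at a point of $\bar S$ in which the boundary is $x_1\cdots x_k=0$, and put $\ell=\log(2+|\log|x_1\cdots x_k||)$. After a substitution $x_j=y_j^p$ $(j\leq k)$ that makes the monodromy unipotent, $h_*\omega_{\cY/S}$ has a canonical extension to a vector bundle on the $y$-polydisc, such that
\begin{itemize}
\item automorphisms of $\cY$ over $S$ act on the extension,
\item algebraic sections of $h_*\omega_{\cY/S}$ are meromorphic sections of the extension, and
\item the $L^2$ norm of a nowhere vanishing section $\tau$ of the extension satisfies $\log\|\tau\|=O(\ell)$ near the origin.
\end{itemize}
\end{thm}

We will need the moduli part as a divisor, and not only as a class.

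\begin{defn}\label{modulidef}
Let $f\colon X\to Z$ be a contraction and $\Delta$ a $\Q$-divisor on $X$ such that the generic fiber $(X_\eta,\Delta_\eta)$ is a klt pair. A \emph{volume form of degree $r$} is a rational $r$-canonical form $\omega$ on $X_\eta$ with divisor $-r\Delta_\eta$.

Let $f'\colon X'\to Z'$ be a projective birational model of $f$, with $X'$ normal and $Z'$ smooth and projective. View $\omega$ as a rational section of $r(K_{X'}-f'^*K_{Z'})$ and put $\Gamma=-\frac1r\dv(\omega)$, so that $K_{X'}+\Gamma\sim_\Q f'^*K_{Z'}$. For a prime divisor $P\subset Z'$, let $\lambda_P$ be the largest $c$ such that $(X',\Gamma+cf'^*P)$ is sub-lc over the generic point of $P$. Set
\[
M_{Z'}(\omega)=\sum_P(\lambda_P-1)P.
\]
\end{defn}

This divisor does not depend on $X'$. The discriminant of $(X',\Gamma)\to Z'$ is $\sum(1-\lambda_P)P$, so $M_{Z'}(\omega)$ is the usual moduli part.

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{ambro}
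In Definition \ref{modulidef}, there are a smooth projective model $Z'$ of $Z$, a contraction $q\colon Z'\to Y$ onto a normal projective variety, and a nef and big $\Q$-Cartier divisor $N$ on $Y$, such that $M_{Z''}(\omega)$ is $\Q$-linearly equivalent to the pullback of $N$ for every smooth projective model $Z''$ dominating $Z'$.
\end{thm}

The next statement is a form of the canonical bundle formula of Fujino and Mori \cite[\S4]{FM00}. We include their argument.

\begin{prop}\label{cbf}
Let $(X,\Delta)$ be a projective klt pair with coefficients in $\cI$, let $f\colon X\to Z$ be a contraction, and let $\omega$ be a volume form of degree $r$. Suppose that $l$ is a multiple of $r$ and that $lM_{Z'}(\omega)$ is integral for all smooth projective models $Z'$ dominating some model $Z_0$ of $Z$. Then one such $Z'$ carries a divisor $B$ with snc support such that
\[
R(X,K_X+\Delta)\simeq R(Z',K_{Z'}+B+M_{Z'}(\omega)),
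\]
and the coefficients of $B$ lie in the DCC set
\[
\cJ=\Big\{1-\frac{u-\delta}{m}\ \Big|\ \delta\in\cI,\ u\in\tfrac1l\Z,\ \delta<u\leq1,\ m\in\Z_{>0}\Big\}\subset[0,1).
\]
\end{prop}

\begin{proof}
A log resolution of $(X,\Delta)$ is log smooth over a smooth dense open set $U$ common to $Z$ and $Z_0$. Flatten it over the base and resolve, without changing anything over $U$. We obtain a smooth $Z'$ dominating $Z_0$ with $Z'\setminus U$ an snc divisor, a higher model $\rho\colon(X',\Delta')\to(X,\Delta)$, and a morphism $f'\colon X'\to Z'$. By the flattening, each prime divisor of $X'$ whose image in $Z'$ has codimension at least two is $\rho$-exceptional.

The horizontal part of $\Delta'-\Gamma$ is effective and $\rho$-exceptional. Let $c_P$ be the largest number such that $\Delta'-\Gamma-c_Pf'^*P\geq0$ over the generic point of $P$. Then
\[
K_{X'}+\Delta'\sim_\Q f'^*D+F,\quad\text{where }D=K_{Z'}+\sum c_PP,\quad F=\Delta'-\Gamma-\sum c_Pf'^*P.
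\]
Each $P$ is dominated by a prime divisor $Q$ that does not occur in $F$.

Let $m$ be sufficiently divisible. A rational function in $H^0(X',m(f'^*D+F))$ has no poles on $X_\eta$, so it comes from $Z'$. Its orders along the divisors $Q$ show that it lies in $H^0(Z',mD)$. The reverse inclusion holds because the negative part of $F$ is $\rho$-exceptional, and adding an effective $\rho$-exceptional divisor to $K_{X'}+\Delta'$ creates no new sections. Hence $R(X,K_X+\Delta)\simeq R(Z',D)$.

Put $B=D-K_{Z'}-M_{Z'}(\omega)$, so that $\coeff_PB=1-(\lambda_P-c_P)$. Over the generic point of $P$ we have $\Gamma+c_Pf'^*P\leq\Delta'$, and $(X',\Delta')$ is klt, so $c_P<\lambda_P$. Let $\gamma,\delta,m_Q$ be the coefficients of $Q$ in $\Gamma,\Delta',f'^*P$, and put $u=\gamma+m_Q\lambda_P\in\frac1l\Z$. Then $\delta=\gamma+m_Qc_P<u\leq1$, and
\[
\coeff_PB=1-\frac{u-\delta}{m_Q}\in\cJ.
\]
If $P$ meets $U$, log smoothness gives $\delta=0$ and $m_Q=u=1$. Thus $\Supp B\subset Z'\setminus U$.
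\end{proof}

\section{DCC of volumes}

We first construct the bounded model. The use of a minimal model in the next lemma follows \cite[Lemma 4.4]{BZ16} and \cite[\S7]{Jia21}.

\begin{lemma}\label{degree}
Let $(Z,B)$ be a projective log smooth klt pair of dimension $d$, let $M$ be a nef $\Q$-divisor, and put $D=K_Z+B+M$. Let $A$ be a base point free divisor that defines a birational morphism, and suppose that $cD-A$ is pseudo-effective for some $c>0$. Then
\[
A^d\leq c^d\vol(D),\qquad A^{d-1}\cdot(B+M)\leq(1+(2d+2)c)^d\vol(D)+2.
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $Z\to W$ be the birational contraction defined by $A$. Since $M+A$ is nef and big, $D+A\sim_\Q K_Z+\Theta$ for a klt pair $(Z,\Theta)$. Let $Z'$ be a minimal model of this pair over $W$, and denote pushforwards to $Z'$ by primes.

By the cone theorem, each $(D'+A')$-negative extremal ray is spanned by a curve on which $D'+A'$ has degree at least $-2d$. This curve is not contracted over $W$, so $A'$ has degree at least $1$ on it. Hence $D'+(2d+1)A'$ is nef. For $G=D+(2d+2)A$, both $A'$ and $G'-A'$ are therefore nef, and
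\[
A^{d-1}\cdot G=A'^{\,d-1}\cdot G'\leq G'^{\,d}=\vol(G)\leq(1+(2d+2)c)^d\vol(D).
\]
Adjunction to the curve cut out by $d-1$ general members of $|A|$ gives $A^{d-1}\cdot(K_Z+(d-1)A)\geq-2$. So $A^{d-1}\cdot(B+M)\leq A^{d-1}\cdot G+2$.
\end{proof}

For the rest of this section, $(Z_i,B_i,\psi_i)$ is a sequence in $\cD$ such that the divisors $D_i=K_{Z_i}+B_i+\psi_i^*N$ have bounded volume.

\begin{prop}\label{model}
After passing to a subsequence and to higher models, there are
\begin{itemize}
\item a smooth affine variety $T$ with a generic sequence of points $t_i$,
\item a pair $(\cW,\Sigma)$, projective and log smooth over $T$, such that $\Sigma$ is reduced and $\cW$ and all strata have irreducible fibers, and
\item a morphism $\psi\colon\cW\to Y$ and birational morphisms $\pi_i\colon Z_i\to\cW_{t_i}$,
\end{itemize}
such that $\psi_i=\psi\circ\pi_i$ and $\Supp\pi_{i*}B_i\subset\Sigma_{t_i}$.
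\end{prop}

\begin{proof}
By Theorem \ref{bz}, after passing to higher models there are a fixed $m$ and base point free divisors $A_i$, defining birational morphisms, with $mD_i-A_i$ pseudo-effective. Since $\psi_i^*E\geq0$, we have
\[
\epsilon\,A_i^{d-1}\cdot\psi_i^*H\leq A_i^{d-1}\cdot\psi_i^*N,
\]
and the right side is bounded by Lemma \ref{degree}. Fix an integer $c$ larger than all the numbers $d\,A_i^{d-1}\cdot\psi_i^*H$. As $A_i^d\geq1$, Siu's inequality \cite[Theorem 2.2.15]{Laz04} shows that $cA_i-\psi_i^*H$ is big.

Thus Lemma \ref{degree} applies again, to $G_i=A_i+\psi_i^*H$ with the constant $(c+1)m$. It bounds $G_i^d$ and $G_i^{d-1}\cdot B_i$. The positive elements of $\cJ$ are bounded away from zero, so $G_i^{d-1}\cdot\Supp B_i$ is bounded too.

The map $\psi_i$ and $d+2$ general sections of $A_i$ define a morphism $Z_i\to\PP^{d+1}\times Y$ that is birational onto its image $W_i$. Let $C_i\subset W_i$ be the support of the pushforward of the cycle $B_i$. We have just bounded the degrees of $W_i$ and $C_i$. After passing to a subsequence, the Hilbert points $t_i$ of the pairs $(W_i,C_i)$ are generic in a variety $T$. Let $\mathcal C\subset\cW'\subset\PP^{d+1}\times Y\times T$ be the universal families. Shrink $T$ so that $\cW'$ and its fibers are integral.

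Let $\cW^\circ\subset\cW'\setminus\mathcal C$ be the locus that is smooth over $T$. Choose a resolution $\cW\to\cW'$ that is an isomorphism over $\cW^\circ$ and such that $\Sigma=\cW\setminus\cW^\circ$ is an snc divisor. Shrink $T$ so that it is smooth and affine and $(\cW,\Sigma)$ is log smooth over it. Then replace $T$ by a finite \'etale cover, lifting the $t_i$, so that the strata have irreducible fibers. Let $\psi$ be the projection to $Y$.

A prime divisor of $\cW_{t_i}$ that is not in $\Sigma_{t_i}$ has its generic point in the smooth locus of $W_i\setminus C_i$. Hence it is also a divisor on $Z_i$, with coefficient zero in $B_i$. This remains true when we replace $Z_i$ by a higher model that dominates $\cW_{t_i}$.
\end{proof}

For $\Omega=\Z_{\geq0}^k$, the next lemma is essentially Maclagan's theorem that antichains of monomial ideals are finite \cite{Mac01}. See \cite{AP04} for its relation to Higman's lemma.

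\begin{lemma}\label{wqo}
Let $\Omega=\Omega_1\times\dots\times\Omega_k$ be a product of well-ordered sets, ordered componentwise. Every sequence of finite subsets $\cF_i\subset\Omega$ has a subsequence such that, for $i<j$, each element of $\cF_j$ is $\geq$ some element of $\cF_i$.
\end{lemma}

\begin{proof}
Put $\bar\Omega=\prod_a(\Omega_a\cup\{\infty\})$. Working one coordinate at a time, we see that every sequence in $\bar\Omega$ has a non-decreasing subsequence. The points of $\Omega$ that are not $\geq$ any element of $\cF_i$ form the set
\[
\Lambda_i=\bigcap_{x\in\cF_i}\ \bigcup_{a=1}^k\{y\mid y_a<x_a\}.
\]
By distributivity, $\Lambda_i$ is a union of boxes $\{y\mid y_a<\beta_a\text{ for all }a\}$, with $\beta$ running over a finite set $\cG_i\subset\bar\Omega$. Lemma \ref{higman}, applied to the $\cG_i$, gives a subsequence with $\Lambda_i\subset\Lambda_j$ for $i<j$. An element of $\cF_j$ lies outside $\Lambda_j$, hence outside $\Lambda_i$.
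\end{proof}

We now describe section rings on the family of Proposition \ref{model}. Fix $l$ with $lN$ Cartier, and consider only degrees $m$ divisible by $l$. For $t\in T$ put $\cL_t=K_{\cW_t}+\Sigma_t+\psi^*N$. We write $\psi^*N$ for the pullback of $N$ to any variety over $\cW$.

A stratum $V$ of codimension $c$ lies in exactly $c$ components of $\Sigma$. For $w\in\Z_{>0}^c$, let $\nu_{V,w}$ be the monomial valuation at the generic point of $V_t\subset\cW_t$ that gives the weights $w$ to the local equations of these components. For a section $s$ of a line bundle, $\nu_{V,w}(s)$ is the least $w$-weight of a monomial in the power series expansion of $s$. In particular
\begin{equation}\label{mono}
w\leq w'\quad\Longrightarrow\quad\nu_{V,w}(s)\leq\nu_{V,w'}(s).
\end{equation}
The divisors over $\cW_t$ with log discrepancy zero for $(\cW_t,\Sigma_t)$ are the $\nu_{V,w}$ with $w$ primitive. Any finite number of them can be extracted by successively blowing up strata (see \cite[Lemma 2.45]{KM98}), and this can be done simultaneously over $T$.

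For a finite set $\cF$ of triples $(V,w,b)$ with $b\in\cJ$, define a subring of $R(\cW_t,\cL_t)$ by
\[
R_t(\cF)=\bigoplus_m\{s\in H^0(\cW_t,m\cL_t)\mid\nu_{V,w}(s)\geq m(1-b)\text{ for all }(V,w,b)\in\cF\}.
\]

\begin{lemma}\label{ring}
Let $\pi\colon Z\to\cW_t$ be a birational morphism from a smooth projective variety, and let $B$ have coefficients in $\cJ$ with $\Supp\pi_*B\subset\Sigma_t$. Let $\cF(Z,B)$ be the finite set of triples $(V,w,\coeff_PB)$, where $P\subset Z$ is a prime divisor with $\ord_P=\nu_{V,w}$. Then
\[
R(Z,K_Z+B+\psi^*N)=R_t(\cF(Z,B)).
\]
\end{lemma}

\begin{proof}
Let $a_P\in\Z_{\geq0}$ be the log discrepancy of $P$ for $(\cW_t,\Sigma_t)$, and let $b_P=\coeff_PB$. Then
\[
K_Z+B+\psi^*N=\pi^*\cL_t-\sum_P(1-a_P-b_P)P,
\]
and the pushforward of the sum to $\cW_t$ is effective. So the sections of degree $m$ are the $s\in H^0(\cW_t,m\cL_t)$ with $\ord_P(s)\geq m(1-a_P-b_P)$ for all $P$. This condition is vacuous unless $a_P=0$.
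\end{proof}

Put $\cF_i=\cF(Z_i,B_i)$. Then $R_t(\cF_i)$ is defined for all $t\in T$, and $R_{t_i}(\cF_i)=R(Z_i,D_i)$.

\begin{prop}\label{nest}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item $R_t(\cF_1)\subset R_t(\cF_2)\subset\cdots$ for all $t\in T$.
\item For each $i$ there are a projective birational morphism $\cW_i\to\cW$ and a klt pair $(\cW_i,\cB_i)$, log smooth over $T$, such that $R_t(\cF_i)=R(\cW_{i,t},K_{\cW_{i,t}}+\cB_{i,t}+\psi^*N)$ for all $t\in T$.
\item The volume of $R_t(\cF_i)$ is $\vol(D_i)$ for all $t\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For each of the finitely many strata $V$, apply Lemma \ref{wqo} to the sets
\[
\{(w,b)\mid(V,w,b)\in\cF_i\}\subset\Z_{>0}^c\times\cJ.
\]
By \eqref{mono}, for $i<j$ each inequality defining $R_t(\cF_j)$ then follows from one defining $R_t(\cF_i)$.

(2) Let $\cW_i\to\cW$ be a sequence of blow-ups of strata that extracts all the valuations in $\cF_i$. Choose $b^*\in\cJ$ at least as large as all coefficients of $B_i$. Let $\cB_i$ have coefficient $b$ along $\nu_{V,w}$ for $(V,w,b)\in\cF_i$, and coefficient $b^*$ along the other exceptional divisors. This is a klt boundary, log smooth over $T$.

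By Lemma \ref{ring}, it remains to see that the additional inequalities $\nu_{V,w}(s)\geq m(1-b^*)$ hold on $R_t(\cF_i)$. Take a component $\Sigma'$ of $\Sigma$ containing $V$. Since $\pi_i$ is a morphism, $\cF_i$ contains a triple $(\Sigma',1,b)$. Hence
\[
\nu_{V,w}(s)\geq\ord_{\Sigma'_t}(s)\geq m(1-b)\geq m(1-b^*).
\]

(3) Let $A$ be ample on $\cW_i$ and let $\delta>0$ be rational. Since $T$ is affine, $\psi^*N+\delta A$ is ample. By Bertini's theorem there is $\Theta\sim_\Q\psi^*N+\delta A$ such that $(\cW_i,\cB_i+\Theta)$ is klt and log smooth over a neighborhood of $\{t,t_i\}$. By Theorem \ref{inv}, the divisor $K_{\cW_i}+\cB_i+\psi^*N+\delta A$ has the same volume on the fibers over $t$ and $t_i$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dcc}]
A strictly decreasing sequence of volumes is bounded. By (1) and (3) of Proposition \ref{nest} it would have a non-decreasing subsequence, which is impossible.
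\end{proof}

\section{Boundedness of canonical models}

We need the known fact that nested rings of equal volume coincide; compare \cite[\S2.2]{HMX18} and \cite{FKL16}.

\begin{lemma}\label{equal}
Let $A$ be an ample Cartier divisor on a normal projective variety $U$ of dimension $d\geq1$. Let $R=\bigoplus R_m$ be a graded algebra, where $R_m$ is a space of rational sections of $mA$ that contains $H^0(U,mA)$. If $\limsup d!\dim R_m/m^d=A^d$, then $R_m=H^0(U,mA)$ for all $m>0$.
\end{lemma}

\begin{proof}
Otherwise some $s\in R_m$ has a pole of order $p>0$ along a prime divisor $P$. For $1\leq j\leq k$, let $V_j\subset H^0(U,(k-j)mA)$ be a complement to the space of sections vanishing on $P$. The nonzero elements of $s^jV_j$ have a pole of order exactly $jp$ along $P$. Therefore
\[
H^0(U,kmA)\oplus sV_1\oplus\dots\oplus s^kV_k\subset R_{km}.
\]
By Serre vanishing, $\dim V_j=h^0(P,(k-j)mA|_P)$ once $k-j$ is large. So $\sum_j\dim V_j\geq ck^d$ for some $c>0$ and all large $k$. This contradicts the hypothesis.
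\end{proof}

\begin{proof}[Proof of Theorem \ref{bdd}]
The varieties in question are projective, by the remark after Theorem \ref{bchm}. Take a sequence in $\cD$ with $\vol(D_i)=v$ for all $i$, and pass to a subsequence as in Propositions \ref{model} and \ref{nest}. It suffices to show that the $\Proj R(Z_i,D_i)$ are then bounded.

The divisor $K_{\cW_1}+\cB_1+\psi^*N$ has volume $v$ on every fiber, so it is big over $T$ and has an ample model $\cU\to T$. On a common resolution of $\cW_1$ and $\cU$, its pullback is the pullback of a relatively ample $\Q$-divisor $A$ on $\cU$ plus an effective divisor that is exceptional over $\cU$. For $t$ in a dense open subset of $T$, the fiber $\cU_t$ is normal and this description restricts to the fibers. For such $t$ we get $R_t(\cF_1)\simeq R(\cU_t,A_t)$.

This open set contains $t_i$ for all large $i$. For these $i$,
\[
R(\cU_{t_i},A_{t_i})\simeq R_{t_i}(\cF_1)\subset R_{t_i}(\cF_i)=R(Z_i,D_i),
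\]
and both sides have volume $v$. Lemma \ref{equal}, applied in sufficiently divisible degrees, gives $\Proj R(Z_i,D_i)\cong\cU_{t_i}$.
\end{proof}

\section{Hilbert scheme and the moduli part}

\subsection{The parameter space}

A \emph{good family} consists of a flat projective morphism $\cX\to S$ with normal connected fibers onto a smooth variety, a klt pair $(\cX,\Delta_\cX)$, and a relative rational $r$-canonical form $\omega$ with divisor $-r\Delta_\cX$. We also require a log resolution of $(\cX,\Delta_\cX)$ that is log smooth over $S$ and restricts to a log resolution of each fiber, compatibly with exceptional divisors and strict transforms. Then $\omega$ restricts to a form $\omega_s$ on $\cX_s$ with divisor $-r\Delta_{\cX,s}$, and it induces a volume form on any pullback of the family to a smooth variety.

\begin{prop}\label{family}
Let $(X_i,\Delta_i,L_i)\to Z_i$ be a sequence as in Theorem \ref{main}. After passing to a subsequence, there are a good family $(\cX,\Delta_\cX,\omega)\to S$, dense open sets $U_i\subset Z_i$, and morphisms $\phi_i\colon U_i\to S$, such that the sequence $\phi_i(U_i)$ is generic in $S$ and $(X_i,\Delta_i)|_{U_i}$ is the pullback of $(\cX,\Delta_\cX)$ by $\phi_i$.
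\end{prop}

\begin{proof}
We may assume that the fibers have constant dimension $e$. If $e=0$, take $\cX$ and $S$ to be a point. Assume $e>0$. Over a dense open set $U_i$, the sheaf $\cO_{X_i}(k_0L_i)$ is invertible and relatively very ample, since it is so on general fibers. After shrinking $U_i$, it embeds $X_i|_{U_i}$ in $\PP^{C+e}\times U_i$ with fibers of degree at most $C$.

Write the horizontal part of $\Delta_i$ as $\sum_{j=1}^p\delta_{ij}\Delta_{ij}$ with $\Delta_{ij}$ prime. The number $p$ and the degrees of the $\Delta_{ij}$ on a general fiber $X_{i,g}$ are at most $C$. The degree of $\Delta_i$ on that fiber is $-K_{X_{i,g}}\cdot\cO(1)^{e-1}$, an integer between $0$ and $C$. Along a subsequence all these integers are constant and each $\delta_{ij}$ is non-decreasing in $i$. This forces $\delta_{ij}=\delta_j$ to be constant.

Shrink $U_i$ so that $\Delta_i$ has no vertical part over it, the fibers are klt log Calabi--Yau pairs, and $X_i$ and the $\Delta_{ij}$ are flat with reduced fibers. They define a morphism $\phi_i$ from $U_i$ to a fixed finite type part of a product of Hilbert schemes. Along a subsequence the images are generic in a subvariety $S$. Let $\cX,\mathcal P_1,\dots,\mathcal P_p$ be the universal families over $S$.

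The set of $s$ for which $\cX_s$ is a normal variety, and the $\mathcal P_{j,s}$ are reduced divisors on it without common components, is constructible and dense. After shrinking, it is all of $S$ and $S$ is smooth, so $\cX$ is normal. Put $\Delta_\cX=\sum\delta_j\mathcal P_j$. Take a log resolution $\rho\colon\cX'\to\cX$, and shrink $S$ so that it has the required fiberwise properties. Each time we discard finitely many $i$ and shrink the remaining $U_i$.

It remains to find $\omega$. Choose $s_0$ in the image of some $\phi_i$, and put $\Theta=\rho_*^{-1}\Delta_\cX+(1-\frac1k)\Exc(\rho)$. For large $k$, the pair $(\cX'_{s_0},\Theta_{s_0})$ is a higher model of a klt log Calabi--Yau pair. So $r(K_{\cX'_{s_0}}+\Theta_{s_0})$ is integral and has a nonzero section for some $r>0$. By Theorem \ref{inv} the same holds on every fiber, and hence on the generic fiber. This gives a form $\omega$ with $\dv(\omega)+r\Theta\geq0$ on $\cX'_\eta$.

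The pushforward of this divisor to $\cX_\eta$ is effective, of degree $r(K_{\cX'_s}+\Theta_s)\cdot\rho^*\cO(1)^{e-1}$. That number is independent of $s$ and vanishes at $s_0$. After shrinking $S$ we therefore have $\dv(\omega)=-r\Delta_\cX$ on $\cX$. The crepant boundary on $\cX'$ is $-\frac1r\dv(\omega)\leq\Theta$, so $(\cX,\Delta_\cX)$ is klt.
\end{proof}

\subsection{Moduli part}

The maps $\phi_i$ need not be dominant, so we must check that the moduli part commutes with them; compare \cite[\S6.2]{Jia21}. We use the known description of the moduli part by the growth of a fiber integral (see for example \cite{Kim19}).

\begin{prop}\label{pullback}
Let $(\cX,\Delta_\cX,\omega)\to S$ be a good family. After replacing $S$ by any sufficiently small dense open subset, the following holds. If $\bar S$ is a smooth projective compactification with snc boundary, and $\phi\colon Z\to\bar S$ is a morphism from a smooth projective variety whose image meets $S$, then
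\[
M_Z(\phi^*\omega)=\phi^*M_{\bar S}(\omega).
\]
\end{prop}

\begin{proof}
Put $I(s)=\int_{\cX_s}|\omega_s|^{2/r}$. This is finite because the fibers are klt. Let $\cY$ be a $\mu_r$-equivariant resolution of the degree $r$ cyclic cover of $\cX$, possibly disconnected, defined by an $r$-th root $\sigma$ of $\omega$. Shrink $S$ so that $h\colon\cY\to S$ is smooth and each $\cY_s$ is a resolution of the corresponding cover of $\cX_s$. Then $\|\sigma_s\|^2=rI(s)<\infty$, so $\sigma_s$ is a holomorphic top form on $\cY_s$.

Any holomorphic top form with the same $\mu_r$-character is $u\sigma_s$, where $u$ is a rational function on $\cX_s$ with $\int|u|^2|\omega_s|^{2/r}<\infty$. As $\Delta_{\cX,s}\geq0$, such a function has no poles and is constant. Hence $\sigma$ generates an eigensheaf of $h_*\omega_{\cY/S}$.

Work in a chart of $\bar S$ as in Theorem \ref{schmid}. The eigensheaf extends to a direct summand of the canonical extension, with a local generator $\tau$. The function $\sigma/\tau$ is meromorphic, with no zeros or poles off the boundary. So it is a unit times a Laurent monomial in $y_1,\dots,y_k$. After shrinking the chart, there are thus rational numbers $\alpha_j$ with
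\begin{equation}\label{growth}
\log I=2\sum_{j=1}^k\alpha_j\log|x_j|+O(\ell).
\end{equation}

Let $P\subset Z$ be a prime divisor. Take a general point of $P$, a chart as above containing its image, and a small polydisc $U$ around the point with coordinates $z$ such that $P=\{z_1=0\}$. For $j\leq k$, the function $x_j\circ\phi$ is a unit times $z_1^{e_j}$ on $U$, for some $e_j\geq0$. Put $\alpha=\sum\alpha_je_j$. By \eqref{growth}, the integral
\[
\int_U|z_1|^{-2c}\,(I\circ\phi)\,|dz|^2
\]
converges for $c<\alpha+1$ and diverges for $c>\alpha+1$.

On the other hand, take a smooth projective model $f'\colon X'\to Z$ of the pulled back family on which $\Supp\Gamma\cup\Supp f'^*P$ is snc, with $\Gamma$ as in Definition \ref{modulidef}. By Fubini's theorem, our integral equals that of $|z_1|^{-2c}\,|\phi^*\omega\otimes(dz)^{r}|^{2/r}$ over $f'^{-1}(U)$. It converges exactly when all coefficients of $\Gamma+cf'^*P$ over $U$ are less than $1$. Since the point of $P$ is general, this means $c<\lambda_P$. Hence
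\[
\coeff_PM_Z(\phi^*\omega)=\lambda_P-1=\sum\alpha_je_j.
\]
For $\phi=\mathrm{id}$ this says that $M_{\bar S}(\omega)=\sum\alpha_j\{x_j=0\}$ on the chart. For arbitrary $\phi$ it is then the required equality.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(X_i,\Delta_i,L_i)\to Z_i$ be any sequence as in the theorem. For (1) we must show that the Iitaka volumes are not strictly decreasing. For (2) we must show that, if they all equal $v$, then a subsequence of the canonical models is bounded. We may assume that $d=\dim Z_i=\kappa(K_{X_i}+\Delta_i)$ is constant. If $d=0$, the Iitaka volumes are $1$ and the canonical models are points, so assume $d>0$.

Take the good family $(\cX,\Delta_\cX,\omega)\to S$ and the maps $\phi_i$ of Proposition \ref{family}. Theorem \ref{ambro} gives a smooth projective model $S'$ of $S$, a contraction $q\colon S'\to Y$, and a nef and big divisor $N$ on $Y$. By Kodaira's lemma, $N\sim_\Q\epsilon H+E$ with $\epsilon>0$, $H$ very ample and $E\geq0$. If $Y$ is a point, all three divisors are zero.

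Shrink $S$ so that Proposition \ref{pullback} applies and $S$ is an open subset of $S'\setminus q^{-1}(\Supp E)$. Choose an snc compactification $\bar S$ dominating $S'$, and write $q$ also for the map $\bar S\to Y$. Then $M_{\bar S}(\omega)\sim_\Q q^*N$. Fix a multiple $l$ of the degree of $\omega$ such that $lM_{\bar S}(\omega)$ is integral.

After discarding finitely many terms, the image of each $\phi_i$ meets $S$. On every smooth projective model $Z_i'$ of $Z_i$ on which $\phi_i$ is a morphism to $\bar S$, Proposition \ref{pullback} gives
\[
M_{Z_i'}(\phi_i^*\omega)=\phi_i^*M_{\bar S}(\omega)\sim_\Q\psi_i^*N,\qquad\psi_i=q\circ\phi_i.
\]
In particular $lM_{Z'_i}(\phi_i^*\omega)$ is integral. By Proposition \ref{cbf} we can choose $Z_i'$ and a log smooth pair $(Z_i',B_i)$, with coefficients in a DCC set $\cJ\subset[0,1)$ independent of $i$, such that
\[
R(X_i,K_{X_i}+\Delta_i)\simeq R(Z_i',K_{Z_i'}+B_i+\psi_i^*N).
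\]
The divisor on the right has Iitaka dimension $d$. So it is big, and its volume is $\Ivol(K_{X_i}+\Delta_i)$. Moreover $\psi_i(Z_i')\not\subset\Supp E$, because the image of $\phi_i$ meets $S$. Thus all the triples $(Z_i',B_i,\psi_i)$ belong to the single class $\cD(d,\cJ,Y,N,E)$. Theorem \ref{dcc} gives (1), and Theorem \ref{bdd} gives (2).
\end{proof}

\end{document}
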